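\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Moments in the Homogenization of Langevin Equations]{Convergence and Divergence of Moments in the Homogenization of Generalized Langevin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogenization theorem of Lim, Wehr and Lewenstein for stochastic differential equations (SDEs) whose fast variable is damped by a state-dependent Hurwitz matrix. That theorem bounds the moments of the error only on an event whose probability is not estimated. We show that this restriction can be removed for all systems whose damping matrix lies in a given range if and only if the switched linear system generated by the range has non-positive Lyapunov exponent. The moments then converge at the optimal rate. For every individual system with light-tailed initial velocity, there is a critical order which separates convergence at that rate from exponential divergence. For a Langevin particle in a helical medium, observed up to time $T$, the critical order is exactly $1/T$. For several classes of generalized Langevin equations (GLEs), including models of anomalous diffusion, all moments converge.
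\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Reduced models of diffusion are used to compute averages, such as the mean-squared displacement. To justify this use one needs convergence of moments.

For Langevin equations whose friction matrix has a uniformly positive definite symmetric part, the question is well understood. The small mass limit was identified in \cite{HMVW}. The $p$th moment of the uniform error is $O(\e^\beta)$ for every $\beta<p/2$, where $\e$ is the mass \cite{BHVW,BW}. The fluctuations were recently described in \cite{LXYZ}.

Equations with fast memory lead outside this class, because only the \emph{spectrum} of their damping matrix is under control. Under such a spectral condition, Lim and Wehr \cite{LW} proved convergence in probability. The recent colored noise theorem of \cite{CFX} is also stated in probability. The strongest result known to us is Theorem A.6 of Lim, Wehr and Lewenstein \cite{LWL} (we use the numbering of the arXiv version). It provides a positive \emph{random variable} $\e_1$ such that
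\begin{equation}\label{old}
\EE\Big[\sup_{t\le T}|x_t-X_t|^p;\ \e\le\e_1\Big]=O(\e^\beta),
\end{equation}
where $x$ is the slow variable, $X$ is its limit and, at best, $\beta<p/2$ is arbitrary. The tail of $\e_1$ is not estimated. Thus \eqref{old} gives neither convergence of a moment nor a rate of convergence in probability.

\subsection{Definitions and Models}
We consider the following SDEs for $(x_t,v_t)\in\RR^{n_1}\times\RR^{n_2}$, $t\in[0,T]$:
\begin{equation}\label{sde}
dx_t=a_1v_t\,dt+b_1\,dt+\sigma_1\,dW_t,\qquad
\e\,dv_t=a_2v_t\,dt+b_2\,dt+\sigma_2\,dW_t .
\end{equation}
The coefficients are evaluated at $(t,x_t,\e)$, and we suppress the dependence of the solution on $\e$. One multidimensional Wiener process drives both equations, so the two noises may be correlated. Let $A_i,B_i,\Sigma_i$ be the limits of $a_i,b_i,\sigma_i$ as $\e\to0$, and put $G_0=A_1A_2^{-1}$. The homogenized equation is
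\begin{equation}\label{lim}
dX_t=\bar B(t,X_t)\,dt+\bar\Sigma(t,X_t)\,dW_t,\qquad
\bar B=B_1-G_0B_2+S,\quad \bar\Sigma=\Sigma_1-G_0\Sigma_2,
\end{equation}
with the noise-induced drift
\[
S_i=-\partial_l[G_0]_{ij}\,[A_1J+\Sigma_1\Sigma_2^*]_{lj},\qquad A_2J+JA_2^*=-\Sigma_2\Sigma_2^* .
\]
For independent noises, $\Sigma_1\Sigma_2^*=0$ and this is the equation of \cite{LWL}. We study the error
\[
\Delta_\e=\sup_{t\le T}|x_t-X_t|.
\]

A matrix is \emph{Hurwitz} if all its eigenvalues have negative real parts.

\begin{defn}
Let $\cA$ be a compact set of square matrices. A \emph{propagator of duration $s$} is a matrix $\Phi(s)$, where $\Phi'=A(\cdot)\Phi$, $\Phi(0)=I$, and $A(\cdot)$ is piecewise continuous with values in $\cA$. Let $\varphi(s)$ be the supremum of the norms of these propagators. The \emph{Lyapunov exponent} of $\cA$ is
\[
\lambda(\cA)=\lim_{s\to\infty}s^{-1}\log\varphi(s).
\]
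\end{defn}

The limit exists by submultiplicativity. It is negative if all members of $\cA$ have negative definite symmetric parts. It may be positive if they are merely Hurwitz.

\smallskip
\noindent{\bf Notation.} The superscript $^*$ is transposition, repeated indices are summed, $\nabla$ acts on $x$, $\|\cdot\|_q$ is the $L^q(\PP)$ norm, and $\lambda_+=\max(\lambda,0)$. Positive constants $c,C$ do not depend on $\e$ and may change from line to line. All estimates are for small $\e$. A prime on a process denotes its derivative in the fast time $s=t/\e$.

\subsection{Goals, Organization and Summary of Results}\

\smallskip
\noindent{\bf Goals.} One would like \eqref{old} to hold without the cutoff $\e\le\e_1$, and with the optimal rate. We show that this is false in general, and we determine for which ranges of $a_2$ it is true.

\smallskip
\noindent{\bf Organization.} Section \ref{s:appl} presents the applications, which need little notation. Section \ref{s:gen} states the general theorems, and Section \ref{s:concl} contains final remarks. The three theorems are proved in the appendices.

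\smallskip
\noindent{\bf Summary of the Main Results.}
\begin{itemize}
\item Theorem \ref{main} replaces the cutoff by an event with a quantified probability, and $\e^\beta$ by the optimal $(\e\log\frac1\e)^{p/2}$. For light-tailed initial velocities, it shows that there is a critical order $p_c>0$ below which no cutoff is needed and above which the moments diverge.
\item Theorem \ref{crit} shows that the cutoff can be dropped for all systems with $a_2\in\cA$ exactly when $\lambda(\cA)\le0$. Otherwise, the supremum of the possible exponential growth rates of $\EE\Delta_\e^p$, on the scale $1/\e$, is $p\lambda(\cA)T$.
\item Theorem \ref{helix} computes $p_c$, and the growth rate above it, for a Langevin equation with smooth periodic friction and additive noise.
\item Corollary \ref{gle} gives convergence of all moments for three classes of the GLEs in \cite{LWL}.
\end{itemize}

Several of our tools are standard. The use of correctors is classical \cite{PS}, and a linear and a quadratic corrector also appear in \cite{LXYZ}. State-dependent Lyapunov matrices come from the theory of slowly varying systems \cite{Cop}. Stopping near a stable manifold of equilibria goes back to \cite{Kat}. Rare events destroy moments in a similar way for the Euler scheme \cite{HJK}.

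\section{Application to Langevin and GLE Models}\label{s:appl}

\subsection{A Particle in a Helical Medium}
Let $R(\theta)$ be the rotation of $\RR^3$ by the angle $\theta$ about the first axis. Consider
\begin{equation}\label{hel}
dx_t=v_t\,dt,\qquad \e\,dv_t=-\gamma(x_t)v_t\,dt+(0,dW^1_t,dW^2_t),\qquad x_0=v_0=0,
\end{equation}
where
\[
\gamma(x)=R([x]_1)\begin{pmatrix}-1&\sqrt6&0\\-\sqrt6&4&0\\0&0&1\end{pmatrix}R([x]_1)^* .
\]
At every point, $\gamma(x)$ has the eigenvalues $1,1,2$. Hence \eqref{hel} satisfies the hypotheses of \cite{LW,LWL}.

\begin{thm}\label{helix}
For \eqref{hel} and $p,T>0$,
\[
\EE\Delta_\e^p=O\big((\e\log\tfrac1\e)^{p/2}\big)\quad\text{if }pT<1,\qquad
\lim_{\e\to0}\e\log\EE\Delta_\e^p=pT-1\quad\text{if }pT>1 .
\]
If instead $v_0=(V,0,0)$, with $V$ independent of $W$ and $\PP(V>a)=e^{-\sqrt a}$ for $a\ge0$, then $\e\log\EE\Delta_\e^p\to pT$ for all $p,T>0$.
\end{thm}

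In particular, for the particle started at rest, the small mass limit holds in mean square when $T<1/2$ and fails when $T>1/2$. The reason is that a fast particle feels the average of $\gamma$ along its path, and this average has a negative eigenvalue. The noise accelerates the particle to such speeds with probability about $e^{-1/\e}$. Afterwards, the speed grows like $e^{t/\e}$.

\subsection{GLE Models}
Consider $dx_t=v_t\,dt$ in $\RR^d$, with
\[
m\,dv_t=\Big[-\gamma_0(x_t)v_t-g(x_t)\int_0^t\kappa(t-u)h(x_u)v_u\,du+\sigma(x_t)\xi_t+F(t,x_t)\Big]dt+\sigma_0(x_t)\,dW_t .
\]
We assume that $\gamma_0,g,h,\sigma$ are bounded with two bounded continuous derivatives, and that $\sigma_0,F$ are bounded, continuous and uniformly Lipschitz in $x$. The initial data do not depend on $\e$ and have all moments. The two limits studied in Theorems 5.4 and 6.7 of \cite{LWL} are the following.

\begin{itemize}
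\item[(G1)] \emph{Small mass.} Here $m=\e$, $\kappa(t)=Be^{-\Gamma t}M$ and $\xi=\tilde B\beta$, where the matrices are constant and $\beta$ is a fixed stationary Ornstein--Uhlenbeck process.
\item[(G2)] \emph{Vanishing effective damping.} Here $\gamma_0=\sigma_0=0$, $m=m_0\e$, $\xi=\tilde B(\beta_1+\beta_2)$, and
\begin{gather*}
\kappa(t)=\tfrac12BD_\e\big(\e^{-1}\Gamma_2e^{-\Gamma_2|t|/\e}-\Gamma_1e^{-\Gamma_1|t|}\big)B^*,\\
d\beta_1=-\Gamma_3\beta_1\,dt-\Gamma_3\tilde D_\e\,dW,\qquad
\e\,d\beta_2=-\Gamma_4\beta_2\,dt+\Gamma_4\tilde D_\e\,dW .
\end{gather*}
The $\Gamma_j$ are positive diagonal matrices, $D_\e=\Gamma_2^2(\Gamma_2^2-\e^2\Gamma_1^2)^{-1}$ and $\tilde D_\e=\Gamma_4(\Gamma_4-\e\Gamma_3)^{-1}$. The $\beta_j$ are the stationary solutions driven by a two-sided Wiener process.
\end{itemize}

\begin{cor}\label{gle}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the model is (G1), and $-\gamma_0$ takes values in a compact set $\cA$ with $\lambda(\cA)<0$;
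\item[(b)] the model is (G2), $h=g^*$ and $gBB^*g^*\ge cI$;
\item[(c)] the model is (G2), all quantities are scalar, $B\ne0$ and $gh\ge c$.
\end{itemize}
Then the position $x$ and the homogenized position $X$ of \cite{LWL} satisfy
\[
\EE\sup_{t\le T}|x_t-X_t|^p=O\big((\e\log\tfrac1\e)^{p/2}\big)\qquad\text{for all }p,T>0 .
\]
\end{cor}

Case (b) includes the models with a fluctuation-dissipation relation. Case (c) is the model of ballistic diffusion in Corollary 2.2 of \cite{LWL}.

\begin{proof}
We apply the results of Section \ref{s:gen}, with $\omega=0$ and $\delta_\e=O(\e)$.

(a) The memory integral equals $By$, where $dy=(-\Gamma y+Mhv)\,dt$ and $y_0=0$. Take $(x,y,\beta)$ as the slow variable, and let $\Pi$ be the projection onto $(y,\beta)$. Then $a_2=-\gamma_0$, and Theorem \ref{crit}(i) applies.

For (G2), the memory integral equals $B(y_1+y_2)$, where $y_1,y_2$ start at zero and
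\[
dy_1=-\Gamma_1\big(y_1+\tfrac12D_\e B^*hv\big)dt,\qquad
\e\,dy_2=-\Gamma_2\big(y_2-\tfrac12D_\e B^*hv\big)dt .
\]
Take $(x,y_1,\beta_1)$ as slow and $(v,y_2,\beta_2)$ as fast, and let $\Pi$ project onto $(y_1,\beta_1)$. Assumptions \ref{A2}--\ref{A4} hold. The term $\Sigma_1\Sigma_2^*$ does not contribute to $S$, because $G_0$ does not depend on $\beta_1$. The matrix $a_2$ is block triangular, with diagonal blocks $-\Gamma_4$ and
\[
N=\begin{pmatrix}0&-gB/m_0\\ \frac12\Gamma_2D_\e B^*h&-\Gamma_2\end{pmatrix}.
\]
In case (c), $N$ has negative trace and positive determinant. In case (b), the form $m_0|v|^2+2y_2^*(\Gamma_2D_\e)^{-1}y_2$ has derivative $-4y_2^*D_\e^{-1}y_2$ along the flow of $N$. An eigenvector whose eigenvalue has non-negative real part would have $y_2=0$, hence $B^*g^*v=0$, hence $v=0$. So $N$ is Hurwitz in both cases. The same arguments apply on the closure of its range, which gives Assumption \ref{A1}.

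By Theorem \ref{main}(ii), it now suffices to bound the moments of $\sup_{t\le T}|v_t|$ by powers of $1/\e$. Note that $\|\xi_t\|_q=O(\e^{-1/2})$.

(b) The Fourier transform of $\kappa$ at frequency $k$ is
\[
B\,\Gamma_2^2k^2(k^2+\Gamma_1^2)^{-1}(\e^2k^2+\Gamma_2^2)^{-1}B^*\ge0 .
\]
Since $h=g^*$, the total work of the memory force on $[0,t]$ is non-positive. Therefore
\[
\tfrac12 m_0\e(|v_t|^2-|v_0|^2)\le\int_0^tv\cdot(\sigma\xi+F)\,du,
\]
and $\sup|v|\le|v_0|+C\e^{-1}\int_0^T(1+|\xi|)\,dt$.

(c) We may assume $g,h\ge c$. Put $P=\e v$, $Y=\e By_2$, $k=\frac12\Gamma_2D_\e B^2$ and $f=\e(\sigma\xi+F-gBy_1)$. In the fast time,
\[
x'=P,\qquad m_0P'=-gY+f,\qquad Y'=-\Gamma_2Y+khP,\qquad |y_1|'\le C|P| .
\]
Define $z$ by $Y=k\int_z^xh$, so that $kh(z)z'=\Gamma_2Y$. For small $\delta>0$, the function
\[
\cE=\tfrac12m_0P^2+k\int_z^xg(u)\Big(\int_z^uh\Big)du-\delta PY
\]
is comparable to $P^2+Y^2$, and
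\[
\cE'=Pf-\Gamma_2Y\!\int_z^x\! g-\delta\Big(khP^2-\Gamma_2PY+\frac{fY-gY^2}{m_0}\Big)\le-c\,\cE+C\sqrt{\cE}\,|f| .
\]
For small $\delta'>0$, the function $L=\sqrt{\cE}+\delta'|y_1|$ thus satisfies $L'\le C|f|\le C\e(1+|\xi|+L)$ almost everywhere. Gronwall's lemma gives
\[
\e\sup|v|\le C\Big(\e|v_0|+\int_0^T(1+|\xi|)\,dt\Big).\qedhere
\]
\end{proof}

\section{Moment Bounds for a Class of SDEs with State-Dependent Coefficients}\label{s:gen}

Fix a matrix $\Pi$ with $n_1$ columns, possibly zero, and put $w(x)=1+|\Pi x|$. A family of random variables $Y$ is \emph{sub-Gaussian} if $\EE e^{c|Y|^2}\le C$. The following bounds are uniform in $t\in[0,T]$, in the space variables, and in $\e$.

\begin{ass}\label{A1}
The function $a_2$ takes values in a compact set $\cA$ of Hurwitz matrices. We write $\lambda=\lambda(\cA)$.
\end{ass}

\begin{ass}\label{A2}
The coefficients are continuous in $(t,x)$. The $a_i$ are $C^2$ in $x$, with $a_i,\nabla a_i,\nabla^2a_i$ bounded. The functions $a_i,\nabla a_i$ have a concave modulus of continuity $\omega$ in $t$. The $\sigma_i$ are bounded and Lipschitz in $x$, and
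\[
|b_i(t,x,\e)|\le Cw(x),\qquad |b_i(t,x,\e)-b_i(t,y,\e)|\le Cw(y)|x-y| .
\]
\end{ass}

\begin{ass}\label{A3}
For some $\delta_\e\to0$,
\[
|a_i-A_i|+|\nabla a_i-\nabla A_i|+|b_i-B_i|/w+|\sigma_i-\Sigma_i|\le\delta_\e .
\]
\end{ass}

\begin{ass}\label{A4}
The initial data are independent of $(W_t)_{t\ge0}$. For every $q\ge1$, we have $X_0\in L^q$, $\|x_0-X_0\|_q=O(\delta_\e)$ and $\|\e v_0\|_q=O(\sqrt\e)$. The variables $\Pi x_0$ and $\Pi X_0$ are sub-Gaussian.
\end{ass}

Under these assumptions, $\bar\Sigma$ is bounded and Lipschitz, and $\bar B$ satisfies the same bounds as the $b_i$. Both \eqref{sde} and \eqref{lim} have locally Lipschitz coefficients of linear growth. They therefore have unique global solutions, with finite moments of all orders.

\begin{rem}
The setting of \cite{LWL} has $\Pi=0$, independent noises, and $\delta_\e$ equal to a power of $\e$. Only continuity in $t$ is listed there, but the proof uses bounded time derivatives, which corresponds to $\omega(t)=Ct$. We allow the weight $w$ and correlated noises because the GLEs require them.
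\end{rem}

Our rate of convergence is
\[
\rho_\e=\sqrt{\e\log(1/\e)}+\omega(\e)+\delta_\e .
\]
Some statements need the light tail condition
\begin{equation}\label{LT}
\limsup_{\e\to0}\e\log\PP(|\e v_0|\ge r)<0\qquad\text{for every }r>0 .
\end{equation}
It holds for bounded initial velocities, and for centered Gaussian ones of variance $O(1/\e)$.

\begin{thm}\label{main}
Suppose that Assumptions \ref{A1}--\ref{A4} hold.
\begin{itemize}
\item[(i)] There are constants $r,c>0$ and events $\Omega_\e$ such that, for every $p>0$,
\[
\PP(\Omega_\e^c)\le\PP(|\e v_0|\ge r)+Ce^{-c/\e},\qquad \EE[\Delta_\e^p;\Omega_\e]=O(\rho_\e^p).
\]
The constants $r,c$ depend only on $\cA$ and on the bounds for $a_i,\nabla a_i,\sigma_i$.
\item[(ii)] If each moment of $\sup_{t\le T}|x_t|$ is bounded by a power of $1/\e$, then for every $p>0$,
\begin{equation}\label{rate}
\EE\Delta_\e^p=O(\rho_\e^p).
\end{equation}
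\item[(iii)] Assume \eqref{LT}. There is a critical order $p_c\in(0,\infty]$ such that \eqref{rate} holds for $p<p_c$, while
\[
\limsup_{\e\to0}\e\log\EE\Delta_\e^p>0\qquad\text{for }p>p_c .
\]
Moreover, $p_c\ge c_*/(\lambda_+T)$, where $c_*>0$ depends only on $c$ and on the left side of \eqref{LT} at the $r$ of part (i). In particular, $p_c=\infty$ if $\lambda\le0$.
\end{itemize}
\end{thm}

\begin{thm}\label{crit}
Let $\cA$ be a compact set of Hurwitz matrices, and let $\lambda=\lambda(\cA)$.
\begin{itemize}
\item[(i)] If $\lambda\le0$, then \eqref{rate} holds for all $p>0$ and all systems satisfying Assumptions \ref{A1}--\ref{A4} with $\Pi=0$. It holds for arbitrary $\Pi$ if $\lambda<0$, or if $\lambda=0$ and \eqref{LT} is satisfied.
\item[(ii)] If $\lambda>0$, then every system satisfying Assumptions \ref{A1}--\ref{A4} obeys
\[
\limsup_{\e\to0}\e\log\EE\Delta_\e^p\le p\lambda T .
\]
\item[(iii)] Let $\lambda>0$, and let $\cA$ be the closure of the range of a $C^2$ function on a Euclidean space. For any $p,T>0$ and $0<\mu<\lambda$, there is a system satisfying Assumptions \ref{A1}--\ref{A4} with $\Pi=0$ such that
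\[
\EE|x_T-X_T|^p\ge e^{p\mu T/\e}\qquad\text{for all small }\e .
\]
Its coefficients do not depend on $t$ or $\e$, its initial data are deterministic, $b_1$, $b_2$ and $\sigma_1$ vanish, and $\sigma_2$ is constant.
\end{itemize}
\end{thm}

The condition on $\cA$ in (iii) is automatic when $\cA$ is the closure of the range of a coefficient $a_2=a_2(x)$.

\begin{rem}
The logarithm in $\rho_\e$ is necessary. For $dx=v\,dt$, $\e\,dv=-v\,dt+dW$ with zero initial data, $X-x=\e v$. The variables $\e(v_{k\e}-e^{-1}v_{(k-1)\e})$, $1\le k\le T/\e$, are independent centered Gaussians of variance $c\e$, and $2\Delta_\e$ dominates their maximum. Hence $\EE\Delta_\e^p\ge c(\e\log\frac1\e)^{p/2}$. Theorem \ref{helix} shows that the dependence on $T$ in the bound for $p_c$ is sharp, and that \eqref{LT} cannot be omitted from Theorem \ref{main}(iii).
\end{rem}

\section{Conclusions and Final Remarks}\label{s:concl}

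We have separated two roles of stability in the homogenization of \eqref{sde}.
\begin{itemize}
\item[(i)] (Trajectories.) Stability of each frozen matrix $a_2$ gives the optimal rate outside a rare event.
\item[(ii)] (Averages.) The contribution of that event to the moments depends on stability under switching. A homogenized equation can describe typical trajectories accurately while missing the moments of the displacement by an exponentially large factor.
\end{itemize}
We have not decided what happens at $p=p_c$. Also, Theorem \ref{crit} is a criterion for the whole class of systems with $a_2\in\cA$. We do not claim that $\lambda>0$ forces $p_c<\infty$ for each of them, and we do not know whether, for every $\cA$ as in part (iii), divergence can be achieved with $a_1=I$.

\appendix

\section{Proof of Theorem \ref{main}}\label{appA}

Put $P_t=\e v_t$ and $\eta_\e=\sqrt\e+\omega(\e)+\delta_\e$. Then
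\[
dx=(\e^{-1}a_1P+b_1)\,dt+\sigma_1\,dW,\qquad dP=(\e^{-1}a_2P+b_2)\,dt+\sigma_2\,dW .
\]
We start by constructing correctors. Let $\|f\|_{C^j}$ denote the supremum over $(t,x)$ of $f$ and its $x$-derivatives up to order $j$.

\begin{lem}\label{cor}
Let $\mathsf M(t,x)$ be the operator $Y\mapsto Ya_2$ on $n_1\times n_2$ matrices, or the operator $Y\mapsto a_2^*Y+Ya_2$ on symmetric matrices. Let $f$ be continuous and $C^2$ in $x$, with $\|f\|_{C^2}<\infty$. The solution of
\[
\e\,\partial_tY+\mathsf MY=f,\qquad Y(T,\cdot)=(\mathsf M^{-1}f)(T,\cdot),
\]
satisfies $\|Y\|_{C^j}\le C\|f\|_{C^j}$ for $j=0,1,2$. Moreover, for any bounded continuous $f$, and any $f_0$ bounded by $C$ with modulus $C\omega$ in $t$,
\[
\|Y-\mathsf M^{-1}f_0\|_{C^0}\le C\big(\|f-f_0\|_{C^0}+\omega(\e)\big).
\]
\end{lem}

\begin{proof}
Fix $x$, and extend all functions as constants for $t\ge T$. The equation remains valid there. Assumption \ref{A1} gives $|e^{s\mathsf M}|\le Ce^{-cs}$. Freezing the operator at time $t$ and varying the constants, we obtain
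\[
Y(t)=-\int_0^\infty e^{s\mathsf M(t)}\Big[f(t+\e s)+\big(\mathsf M(t)-\mathsf M(t+\e s)\big)Y(t+\e s)\Big]ds .
\]
Since $\omega(\e s)\le(1+s)\omega(\e)$, the second term contributes at most $C\omega(\e)\sup_t|Y|$. For small $\e$ it can be absorbed, which proves the case $j=0$. The last assertion follows from the same formula, since $-\int_0^\infty e^{s\mathsf M}ds=\mathsf M^{-1}$.

The derivative $\partial_lY$ solves the same problem with right side $\partial_lf-(\partial_l\mathsf M)Y$. This gives the case $j=1$, and one more differentiation gives $j=2$.
\end{proof}

Using the lemma, define $G$, $Q$ and $H^i$ by
\begin{gather*}
\e\,\partial_tG+Ga_2=a_1,\qquad \e\,\partial_tQ+a_2^*Q+Qa_2=-I,\\
\e\,\partial_tH^i+a_2^*H^i+H^ia_2=\hat K^i .
\end{gather*}
Here $K^i$ is the symmetric matrix with $P^*K^iP=\partial_lG_{ij}[a_1P]_lP_j$, and $\hat K^i$ is its mollification in $x$ at scale $\sqrt\e$.

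The functions $G,Q$ are bounded in $C^2$, and $K^i,H^i$ are bounded in $C^1$. Also, $|\hat K^i-K^i|\le C\sqrt\e$ and $\|H^i\|_{C^2}\le C\e^{-1/2}$. Since $Q=\int_0^\infty e^{sa_2^*}e^{sa_2}ds+O(\omega(\e))$, we have $cI\le Q\le CI$.

Define $K_0^i$ like $K^i$, with $G_0,A_1$ in place of $G,a_1$, and let $A_2^*H_0^i+H_0^iA_2=K_0^i$. Applying the last assertion of the lemma to $G$, $\partial_lG$ and $H^i$ in turn gives
\begin{equation}\label{close}
|G-G_0|+|\nabla G-\nabla G_0|+|H^i-H_0^i|\le C\eta_\e .
\end{equation}

Put $z=x-GP$ and write $w=w(x_t)$. While $|P|\le1$, It\^o's formula gives
\begin{equation}\label{dz}
\begin{split}
dz_i={}&\Big([b_1-Gb_2]_i-\partial_lG_{ij}[\sigma_1\sigma_2^*]_{lj}-\e^{-1}P^*K^iP+O(w|P|)\Big)dt\\
&+[(\sigma_1-G\sigma_2)\,dW]_i+O(|P|)\,dW .
\end{split}
\end{equation}
Similarly, for $(Y,f)=(Q,-I)$ or $(H^i,\hat K^i)$,
\begin{equation}\label{dq}
\begin{split}
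d(P^*YP)={}&\Big(\e^{-1}P^*fP+\tr(Y\sigma_2\sigma_2^*)+\e^{-1}(P^*\partial_lY P)[a_1P]_l\Big)dt\\
&+O\big(w|P|+\|Y\|_{C^2}|P|^2\big)\,dt+O(|P|)\,dW .
\end{split}
\end{equation}

Let $U=P^*QP$. Choose $r_0\in(0,1]$ so small that, for $Y=Q$ and $|P|\le r_0$, the cubic term in \eqref{dq} is at most $|P|^2/(2\e)$. Let $\tau_0=\inf\{t\le T:|P_t|\ge r_0\}$, with $\inf\emptyset=\infty$. Before $\tau_0$,
\begin{equation}\label{dU}
dU\le\Big(-\frac{|P|^2}{2\e}+C(1+w|P|)\Big)dt+O(|P|)\,dW ,
\end{equation}
where the inequality refers to the drift.

\begin{lem}\label{subg}
The variables $\sup_{t\le\tau_0\wedge T}w(x_t)$ and $\sup_{t\le T}w(X_t)$ are sub-Gaussian.
\end{lem}

\begin{proof}
On $\{\tau_0=0\}$, the first variable is $w(x_0)$. On $\{\tau_0>0\}$, put $L=(1+|\Pi z|^2)^{1/2}+C'U$. Up to time $\tau_0$, $L$ is comparable to $w$. For large $C'$, the negative term in \eqref{dU} absorbs the term of order $\e^{-1}|P|^2$ in \eqref{dz}. Thus $dL\le CL\,dt+dM$, where the martingale $M$ has $d\langle M\rangle\le C\,dt$. By Gronwall's lemma, $\sup L\le C(w(x_0)+\sup|M|)$, which is sub-Gaussian. For $X$, apply the same argument to $(1+|\Pi X|^2)^{1/2}$.
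\end{proof}

Choose $N$ so large that $\PP\big(\sup_{t\le\tau_0\wedge T}w(x_t)\ge N\e^{-1/2}\big)\le Ce^{-1/\e}$. Define
\[
\tau=\tau_0\wedge\inf\{t\le T:w(x_t)\ge N\e^{-1/2}\},\qquad \Omega_\e=\{\tau>T\}.
\]

\begin{lem}\label{mom}
The bound on $\PP(\Omega_\e^c)$ in Theorem \ref{main}(i) holds. For every $q\ge1$,
\[
\Big\|\sup_{t\le\tau\wedge T}|P_t|\Big\|_q\le C\sqrt{\e\log(1/\e)},\qquad
\EE\int_0^{\tau\wedge T}|P_t|^q\,dt\le C\e^{q/2}.
\]
\end{lem}

\begin{proof}
Before $\tau$, Young's inequality bounds the drift in \eqref{dU} by $C_N-|P|^2/(4\e)$. For a small $\theta>0$, independent of $N$, the drift of $e^{\theta U/\e}$ is therefore at most
\[
\frac\theta\e\Big(C_N-\frac{|P|^2}{8\e}\Big)e^{\theta U/\e}\le\frac C\e .
\]
The last inequality holds because the bracket is positive only when $U=O(\e)$. Hence, conditionally on the initial data, $e^{\theta U_{t\wedge\tau}/\e}+C(T-t\wedge\tau)/\e$ is a positive supermartingale. Its maximal inequality gives
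\begin{equation}\label{tail}
\PP\Big(\sup_{t\le\tau\wedge T}U_t\ge U_0+a\Big)\le(1+CT/\e)\,e^{-\theta a/\e},\qquad a>0 .
\end{equation}
Since $\|U_0\|_q=O(\e)$, the first moment bound follows.

Take $r>0$ small compared with $r_0$. If $|P_0|<r$ and $\tau=\tau_0\le T$, then $U$ increases by at least $cr_0^2$. By \eqref{tail}, this has probability at most $Ce^{-c/\e}$. The event $\{\tau<\tau_0\}$ is controlled by the choice of $N$. This proves the bound on $\PP(\Omega_\e^c)$.

Finally, for $k\ge2$, the drift of $U^k$ before $\tau$ is at most $-c\e^{-1}U^k+C\e^{k-1}$. Taking expectations, we get
\[
\EE\int_0^{\tau\wedge T}U^k\,dt\le C\e\,(\EE U_0^k+\e^{k-1})\le C\e^k .
\]
H\"older's inequality gives the remaining values of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We work on $\{\tau>0\}$, up to time $\tau\wedge T$. Put $Z_i=z_i+P^*H^iP$, so that $|Z-x|\le C|P|$. When \eqref{dz} and \eqref{dq} are added, their quadratic terms of order $\e^{-1}$ cancel up to $O(\e^{-1/2}|P|^2)$. The two Lyapunov equations give
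\[
\tr(H_0^i\Sigma_2\Sigma_2^*)=-\tr(K_0^iJ)=-\partial_l[G_0]_{ij}[A_1J]_{lj}.
\]
Together with \eqref{close}, this yields
\[
dZ=\big(\bar B(t,x_t)+O(\mathcal R_t)\big)dt+\big(\bar\Sigma(t,x_t)+O(\mathcal R_t)\big)dW,
\]
where
\[
\mathcal R=\big(w(x)+w(X)\big)(|P|+\eta_\e)+\e^{-1/2}|P|^2+\e^{-1}|P|^3 .
\]
By Lemmas \ref{subg} and \ref{mom} and H\"older's inequality, $\EE\int_0^{\tau\wedge T}\mathcal R^q\,dt\le C\eta_\e^q$ for every $q\ge1$.

The drift of $Z-X$ is bounded by $C_1(w(X)|Z-X|+\mathcal R)$, and its diffusion coefficient by $C(|Z-X|+\mathcal R)$. Set
\[
\Lambda_t=\exp\Big(C_1\int_0^tw(X_u)\,du\Big),\qquad D=\mathbf 1_{\{\tau>0\}}\Lambda^{-1}(Z-X).
\]
Then
\[
d|D|^2\le C(|D|^2+\mathcal R^2)\,dt+dM,\qquad d\langle M\rangle\le C(|D|^2+\mathcal R^2)^2dt,
\]
and $\|D_0\|_q\le C\eta_\e$. For $q\ge4$, the Burkholder--Davis--Gundy inequality gives
\[
\EE\sup_{u\le t\wedge\tau}|D_u|^q\le C\eta_\e^q+C\int_0^t\EE\sup_{u\le t'\wedge\tau}|D_u|^q\,dt' .
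\]
By Gronwall's lemma, the left side is $O(\eta_\e^q)$. On $\Omega_\e$,
\[
\Delta_\e\le\Lambda_T\sup|D|+C\sup|P| ,
\]
and $\Lambda_T$ has all moments by Lemma \ref{subg}. H\"older's inequality and Lemma \ref{mom} complete the proof.
\end{proof}

The remaining parts need a bound that holds outside $\Omega_\e$.

\begin{lem}\label{apriori}
Let $q\ge1$ and $m_q=\|\sup_{t\le T}|x_t|\|_q$. For every $\mu>\lambda_+$, we have $m_q\le C\e^{-1}e^{\mu T/\e}$. If $\lambda<0$, or if $\lambda=0$ and $\Pi=0$, then $m_q$ is bounded by a power of $1/\e$.
\end{lem}

\begin{proof}
Let $M_i=\int_0^\cdot\sigma_i\,dW$. The variable $\Xi=1+|x_0|+|P_0|+\sup|M_1|+\sup|M_2|$ is bounded in every $L^q$. Pathwise,
\[
\frac{d}{dt}(P-M_2)=\e^{-1}a_2(P-M_2)+\e^{-1}a_2M_2+b_2 .
\]
Variation of constants gives
\[
|P_t|\le(1+\varphi(t/\e))\,\Xi+C\int_0^t\varphi\Big(\frac{t-u}\e\Big)\big(\e^{-1}\Xi+w(x_u)\big)du .
\]
Insert this into the equation for $x$, and put $\psi(s)=1+\int_0^s\varphi$. We obtain
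\[
1+|x_t|\le C\e^{-1}\psi(t/\e)\,\Xi+C\int_0^t\psi\Big(\frac{t-u}\e\Big)w(x_u)\,du .
\]
For $\mu>\lambda_+$ we have $\psi(s)\le Ce^{\mu s}$, and Gronwall's lemma applied to $e^{-\mu t/\e}(1+|x_t|)$ gives the first claim. If $\lambda<0$, the same argument works with $\mu=0$.

If $\Pi=0$, then $w=1$, and it remains to see that $\varphi$ grows at most polynomially when $\lambda\le0$. This is known (see \cite{Bar,CMS}), and we recall the argument. Let $E$ be the subspace of vectors whose images under all propagators form a bounded set. It is invariant under $\cA$, and the propagators are uniformly bounded on it. Suppose that $E=\{0\}$. Then every unit vector is more than doubled by some propagator. By compactness, finitely many propagators suffice, and concatenating them gives $\lambda>0$. So $E\ne\{0\}$. The family induced on $\RR^{n_2}/E$ has non-positive exponent. Induction on the dimension and variation of constants now give $\varphi(s)\le C(1+s)^{n_2-1}$.
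\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By part (i) and Assumption \ref{A4}, $\PP(\Omega_\e^c)$ decays faster than every power of $\e$. Part (ii) follows from the Cauchy--Schwarz inequality.

For (iii), consider the non-decreasing function
\[
\chi(p)=\limsup_{\e\to0}\e\log\EE[(1+\Delta_\e)^p;\Omega_\e^c],\qquad p\ge0 .
\]
By part (i) and \eqref{LT}, $\chi(0)\le-c_*$ for some $c_*>0$. For $k>1$ and $\mu>\lambda_+$, H\"older's inequality and Lemma \ref{apriori} give $\chi(p)\le p\mu T-(1-1/k)c_*$. Hence
\[
\chi(p)\le p\lambda_+T-c_* .
\]
Put $p_c=\sup\{p:\chi(p)<0\}$, so that $p_c\ge c_*/(\lambda_+T)$. For $p<p_c$, the contribution of $\Omega_\e^c$ is exponentially small, and \eqref{rate} follows from part (i). For $p>p_c$, choose $p'\in(p_c,p)$. By H\"older's inequality,
\[
0\le\chi(p')\le\frac{p'}p\chi(p)-\Big(1-\frac{p'}p\Big)c_* .
\]
Thus $\chi(p)>0$, which is the asserted divergence.
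\end{proof}

\section{Proof of Theorem \ref{crit}}

Part (i) follows from Theorem \ref{main}(ii)--(iii) and Lemma \ref{apriori}. Part (ii) follows from that lemma alone. For (iii), we construct a system in which one slow coordinate acts as a clock once the momentum is large. The clock then runs $a_2$ through an unstable periodic signal.

\smallskip
\noindent\emph{Step 1: the signal.} The Berger--Wang theorem \cite{BWa} states that, for a bounded set of matrices,
\[
\lim_{k\to\infty}\sup|\Phi_1\cdots\Phi_k|^{1/k}=\limsup_{k\to\infty}\sup\varrho(\Phi_1\cdots\Phi_k)^{1/k},
\]
where $\varrho$ is the spectral radius and the suprema are over members of the set. Apply it to the propagators of duration one. We obtain a propagator of some duration $L$ whose spectral radius exceeds $e^{\mu L}$.

This inequality persists under small $L^1$ perturbations of the signal. Let $\cA$ be the closure of the range of the $C^2$ function $\mathbf a$. Approximate the signal by a step function with values in that range, and interpolate the arguments of $\mathbf a$ smoothly over short intervals. We may thus assume that the signal $A(\cdot)$ is $C^2$, $L$-periodic and $\cA$-valued.

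Choose a complex row vector $\ell_0\ne0$ with $\ell_0\Phi(L)=e^{\alpha L}\ell_0$ and $\alpha_0:=\operatorname{Re}\alpha>\mu$. The function $\ell(\theta)=e^{\alpha\theta}\ell_0\Phi(\theta)^{-1}$ is $L$-periodic and satisfies $\partial_\theta\ell+\ell A=\alpha\ell$.

\smallskip
\noindent\emph{Step 2: the system.} Let $x=(y,\theta)\in\RR^{n_2}\times\RR$, and consider
\[
dy=A(\theta)v\,dt,\qquad d\theta=\frac{y\cdot v}{1+|y|^2}\,dt,\qquad \e\,dv=A(\theta)v\,dt+\nu\,dW ,
\]
with $y_0=v_0=0$. The constants $\theta_0$ and $\nu>0$ are chosen below. Assumptions \ref{A1}--\ref{A4} hold, and $\e v=y+\nu W$. With $f(s)=\nu W_{\e s}$, the system in the fast time is
\begin{equation}\label{clock}
y'=A(\theta)(y+f),\qquad \theta'=\frac{y\cdot(y+f)}{1+|y|^2}.
\end{equation}
Note that $|y|\,|\theta'-1|\le|f|+1$. The function $\zeta=\ell(\theta)y$ satisfies
\[
\zeta'=\alpha\zeta+(\theta'-1)(\partial_\theta\ell)y+\ell Af .
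\]
Hence $|\zeta'-\alpha\zeta|\le C_0$ whenever $|f|\le1$, with $C_0$ depending only on $A(\cdot)$ and $\ell$. Consequently,
\begin{equation}\label{grow}
|\zeta(1)|\ge1+C_0/\alpha_0\ \text{ and }\ \sup_{[1,s]}|f|\le1\quad\Longrightarrow\quad|\zeta(s)|\ge e^{\alpha_0(s-1)} .
\end{equation}

\smallskip
\noindent\emph{Step 3: starting the clock.} Choose a real vector $y_*$ with $|\ell_0y_*|>1+C_0/\alpha_0$. Let $\bar y$ be a smooth path on $[0,1]$ with
\[
\bar y(0)=\bar y'(0)=0,\qquad \bar y(1)=y_*,\qquad \bar y'(1)=A(0)y_* .
\]
Solve $\bar\theta'=\bar y\cdot A(\bar\theta)^{-1}\bar y'/(1+|\bar y|^2)$ backwards from $\bar\theta(1)=0$, and set $\theta_0=\bar\theta(0)$. Then $(\bar y,\bar\theta)$ solves \eqref{clock} with $f$ equal to
\[
\bar f=A(\bar\theta)^{-1}\bar y'-\bar y .
\]
This function is $C^1$ and vanishes at $0$ and $1$. Extend it by zero to $s\ge1$.

The solution of \eqref{clock} on $[0,1]$ depends continuously on $f$ in the uniform norm. So there is a $\delta\in(0,1)$, independent of $\e$ and $\nu$, such that both hypotheses of \eqref{grow} hold, with $s=T/\e$, on the event
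\[
\Big\{\sup_{t\le T}|\nu W_t-\bar f(t/\e)|\le\delta\Big\}.
\]
By the Cameron--Martin formula, Jensen's inequality and the symmetry of $W$, this event has probability at least
\[
\PP\Big(\sup_{t\le T}|\nu W_t|\le\delta\Big)\,e^{-\mathcal I/(\nu^2\e)},\qquad \mathcal I=\frac12\int_0^1|\bar f'|^2ds .
\]
Thus $\EE|y_T|^p\ge c\exp\big((p\alpha_0T-\mathcal I/\nu^2)/\e\big)$. Choose $\nu$ so that $\mathcal I/\nu^2<p(\alpha_0-\mu)T$. Since $X_T$ has all moments and does not depend on $\e$, the assertion follows. \qed

\section{Proof of Theorem \ref{helix}}

\noindent\emph{Step 1: the rotating frame.} Put $(u,q_2,q_3)=R([x]_1)^*\e v$. In the fast time, $[x]_1'=u$ and
\begin{equation}\label{lor}
\begin{aligned}
du&=(u-\sqrt6\,q_2)\,ds,\\
dq_2&=(\sqrt6\,u-4q_2+uq_3)\,ds+\sqrt\e\,d\beta^1,\\
dq_3&=(-q_3-uq_2)\,ds+\sqrt\e\,d\beta^2,
\end{aligned}
\end{equation}
where $\beta$ is a planar Wiener process. This system is of Lorenz type, and we use the classical substitution which turns such a system into an oscillator coupled to a relaxation equation. For $y=u-\sqrt6\,q_2$ and $z=\sqrt6\,q_3+u^2$,
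\begin{equation}\label{osc}
\begin{aligned}
du&=y\,ds,\\
dy&=(-3y-2u+u^3-uz)\,ds-\sqrt{6\e}\,d\beta^1,\\
dz&=(-z+3uy)\,ds+\sqrt{6\e}\,d\beta^2 .
\end{aligned}
\end{equation}
Define
\[
\cE=\frac{y^2}2+\frac{z^2}6+1-\frac{(2-u^2)^2}4,\qquad D=3y^2+\frac{z^2}3 .
\]
Without noise, $\cE'=-D$. The only invariant subsets of $\{D=0\}$ consist of equilibria. These are the origin, where $\cE=0$, and $(\pm\sqrt2,0,0)$, where $\cE=1$.

\smallskip
\noindent\emph{Step 2: the upper bound.} For $0<h<1$, let $O_h=\{\cE<h,\ |u|<\sqrt2\}$. All these sets lie in one bounded set $K$. On $O_h$ we have $2-u^2\ge2\sqrt{1-h}$, and so $\cE=h$ on its boundary.

Let $\mathcal L$ be the generator of \eqref{osc}, and put $\Psi=\exp(h(\cE+\delta uy)/\e)$. A direct computation gives $\mathcal L\Psi=h(4+\mathcal H/\e)\Psi$, where
\[
\mathcal H=-(1-h)D-\delta(2-u^2)u^2+\delta\big(y^2+(6h-3)uy-u^2z\big)+3h\delta^2u^2 .
\]
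For small $\delta>0$, the last two terms are at most $\frac12(1-h)D+C_h\delta^2u^2$ on $O_h$. Hence $\mathcal H\le-c(u^2+y^2+z^2)$ there. It follows that $\mathcal L\Psi\le C$ on $O_h$, because $\mathcal L\Psi$ is positive only within distance $O(\sqrt\e)$ of the origin. Dynkin's formula gives
\[
\PP(\text{exit from }O_h\text{ before }s=T/\e)\le(1+CT/\e)\exp\big(-h(h-\delta\sup_K|uy|)/\e\big).
\]
Letting $\delta\to0$ and $h\to1$, we see that the probability of leaving $K$ before time $T/\e$ is at most $e^{-(1-o(1))/\e}$.

If the process stays in $K$, then $\sup|x|\le C/\e$. On the complementary event we use H\"older's inequality and Lemma \ref{apriori}, with $q$ arbitrarily large. Here $\lambda\le1$, since the symmetric part of $-\gamma(x)$ has the eigenvalues $1,-4,-1$. We obtain
\begin{equation}\label{up}
\limsup_{\e\to0}\e\log\EE\Delta_\e^p\le(pT-1)_+ .
\end{equation}
By Theorem \ref{main}(iii), $p_c\ge1/T$. This proves the assertion for $pT<1$.

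\smallskip
\noindent\emph{Step 3: a runaway region.} Put $\zeta=(q_2,q_3+\sqrt6)$. By \eqref{lor}, for $\e\le1/2$ the drift of $|\zeta|^2$ is
\begin{equation}\label{zeta}
-8\zeta_1^2-2\zeta_2^2+2\sqrt6\,\zeta_2+2\e\le7-|\zeta|^2 .
\end{equation}
For $m\ge3$, let $\mathcal O_m=\{|\zeta|<m,\ u>5m+1\}$. If the process starts in $\mathcal O_m$, then $\EE|\zeta_s|\le m$ for all $s$. By Markov's inequality, $\int_0^\infty e^{-s}|q_2|\,ds\le2m$ with probability at least $1/2$. Since $(e^{-s}u)'=-\sqrt6\,e^{-s}q_2$ and $2\sqrt6<5$, we conclude that
\begin{equation}\label{run}
\PP(u_s\ge e^s\text{ for all }s\ge0)\ge\tfrac12\qquad\text{for every starting point in }\mathcal O_m .
\end{equation}

\smallskip
\noindent\emph{Step 4: the cost of reaching it.} Replace the two noise terms in \eqref{osc} by controls $k_1\,ds$ and $k_2\,ds$. The action of a controlled path is $\frac1{12}\int(k_1^2+k_2^2)\,ds$. The Freidlin--Wentzell lower bound \cite{FW} states that a uniform neighborhood of such a path, on a fixed time interval and with action $\mathcal I$, has probability at least $e^{-(\mathcal I+o(1))/\e}$. The statement is local, so the growth of the drift is irrelevant.

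Fix a small $\delta>0$, and let $\xi_\pm=(\sqrt2\pm\delta,0,0)$ in the coordinates $(u,y,z)$. Both points have $\cE<1$. Since $\cE\ge1$ on the planes $u=\pm\sqrt2$, their noiseless orbits never meet these planes. We use three kinds of path.

First, the orbit of $\xi_-$ is bounded and tends to the origin, by LaSalle's principle. Reverse time and the sign of $y$ along a long piece of it. The result goes from a point within $\delta$ of the origin to $\xi_-$. It solves the controlled equations with $k_1=6y$ and $k_2=2z$, so its action is $\int D\,ds\le1$.

Second, the orbit of $\xi_+$ stays in $\{u>\sqrt2,\ \cE\le\cE(\xi_+)\}$. This closed set contains no equilibrium, so the orbit is unbounded, again by LaSalle's principle. By \eqref{zeta} with $\e=0$, $\zeta$ is bounded along it. Hence it enters $\mathcal O_m$ for some $m\ge3$, with zero action.

Third, any two points within $\delta$ of the same equilibrium can be joined in unit time with action $O(\delta^2)$. To do so, interpolate $(u,u')$ by a cubic polynomial and $z$ linearly, and read off the controls from the equations.

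Concatenation gives a path from the origin to $\mathcal O_m$, of some duration $s_0$ and with action at most $1+C\delta^2$. By \eqref{run} and the Markov property, with probability at least $e^{-(1+C\delta^2+o(1))/\e}$ the coordinate $[x]_1$ increases by at least $e^{T/\e-s_0}-1$ between the fast times $s_0$ and $T/\e$. Letting $\delta\to0$, we obtain
\[
\liminf_{\e\to0}\e\log\EE\sup_{t\le T}|x_t|^p\ge pT-1 .
\]
Since $\sup|X|$ has all moments, this and \eqref{up} prove the assertion for $pT>1$.

Finally, let $v_0=(V,0,0)$. The process \eqref{lor} then starts in $\mathcal O_3$ with probability $\PP(\e V>16)=e^{-4/\sqrt\e}$. By \eqref{run}, $\liminf\e\log\EE\Delta_\e^p\ge pT$. The variable $V$ has all moments, so Lemma \ref{apriori} gives the matching upper bound. \qed

\end{document}
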